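# Electron transport through a constriction of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Boltzmann resistance $R$ of an orifice in an insulating diaphragm between two conducting half-spaces. For every shape, every mean free path $\ell$ and every specularity of the diaphragm we prove $R_S+0.64\,R_M\le R\le R_S+R_U$. Here $R_S$ and $R_M$ are the Sharvin and Maxwell resistances, and $R_U$ is the Ohmic resistance for a uniform current in the orifice. The upper coefficient is optimal and the lower one is within $4\%$ of optimal. We also derive the leading correction to Maxwell's formula. With a specular diaphragm the rim is effectively displaced inward by $\delta\ell$, where $9\pi/64+1/(3\pi)\le\delta\le9/16$. Diffuse reflection gives a larger term, of order $\ell\ln(1/\ell)$, whose coefficient we find exactly. For a circular orifice these results correct the accepted crossover formula at both ends.

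## I. Introduction

The size of a point contact is usually inferred from its resistance. For a circular orifice of radius $a$ between conductors of resistivity $\rho$, the conversion depends on $K=\ell/a$. The limits $K\to0$ and $K\to\infty$ are due to Maxwell [1] and Sharvin [2],

$$R_M=\frac{\rho}{2a},\qquad R_S=\frac{4\rho\ell}{3A},\tag{1}$$

where $A$ is the area of the orifice. Wexler [3] wrote the crossover as $R=R_S+\gamma(K)R_M$. His variational estimate of $\gamma$ falls from $1$ to $0.694$. Nikolić and Allen [4] constructed the Green's function of the Boltzmann operator and solved a truncated integral equation on the orifice. They summarized their numerical result, with a quoted accuracy of about $1\%$, by

$$\gamma_{\rm fit}=\frac{1+0.83K}{1+1.33K}.\tag{2}$$

A later quasiclassical formula of Useinov *et al.* [5] gives $R/R_S=1+O(K^{-2}\ln K)$, so that $\gamma\to0$ at large $K$. These answers disagree, and none comes with a proven error bound.

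Here we treat the model of Refs. [3,4] without truncation. The Fermi surface is spherical and collisions are described by one relaxation time. We let the orifice $\Sigma$ be any bounded plane region with a smooth rim. The diaphragm reflects specularly with probability $p$ and diffusely otherwise [6]. The case of Ref. [4] is the circle with $p=1$.

For a general shape, $R_M$ is the minimum of

$$\frac{\rho}{\pi}\int_\Sigma\int_\Sigma\frac{j(\mathbf x)j(\mathbf y)}{|\mathbf x-\mathbf y|}\,d\mathbf x\,d\mathbf y\tag{3}$$

over current densities with $\int_\Sigma j=1$. Let $R_U$ be the value of (3) for uniform $j$. For the circle, $R_U=32R_M/(3\pi^2)$. Our first result holds for all $\Sigma$, $\ell$ and $p$:

$$R_S+\frac{16}{25}R_M\le R\le R_S+R_U,\qquad \lim_{\ell\to\infty}\frac{R-R_S}{R_U}=\frac23 .\tag{4}$$

The second result concerns small $\ell$. Let $\phi_M$ be the Maxwell potential, equal to $0$ on $\Sigma$ and $1$ at infinity. On the diaphragm it behaves as $B(s)\sqrt d$ at a small distance $d$ from the rim, where $s$ is arc length along the rim. The number $\mathcal B=\oint B^2ds$ depends only on the shape, and equals $16/\pi$ for the circle. With $G=1/R$ and $L$ the size of the orifice, we find

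$$G=G_M-\frac{\pi\mathcal B}{8\rho}\,\delta\,\ell+o(\ell/\rho)\qquad(p=1),\tag{5}$$

$$G=G_M-\frac{3(1-p)\mathcal B}{128\rho}\,\ell\ln\frac L\ell+O(\ell/\rho)\qquad(p<1).\tag{6}$$

The constant $\delta$ is independent of the shape and obeys

$$0.5478<\frac{9\pi}{64}+\frac1{3\pi}\le\delta\le\frac9{16}=0.5625 .\tag{7}$$

For the circle, Eq. (5) is Maxwell's conductance for the radius $a-\delta\ell$.

In the setting of Ref. [4] we therefore have $0.64\le\gamma<1.081$ for every $K$, and

$$\gamma=1-\Big(\frac8{3\pi}-\delta\Big)K+o(K),\qquad \gamma(\infty)=\frac{64}{9\pi^2}=0.7205\ldots\tag{8}$$

The initial slope lies between $-0.301$ and $-0.286$, while that of Eq. (2) is $-0.5$. The limit $0.624$ of Eq. (2) is $13\%$ too small. Both Eq. (2) and the formula of Ref. [5] violate our lower bound at large $K$.

The value of $\gamma(\infty)$ for the circle is implicit in the single-collision backflow of point contact spectroscopy [7]. Our contribution at that end is a proof with all multiple scattering included, for any shape. A radius shift like that in Eq. (5) is known for an absorbing sphere, where it is a planar Milne length [8]. Kinetic layers at the corners of a polygon with prescribed inflow were constructed recently [9]. To our knowledge the bounds in Eq. (4) and the results (5)–(7) are new.

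Section II sets up a minimum principle, Sec. III proves Eq. (4), and Sec. IV proves Eqs. (5)–(7).

## II. Variational transport theory in the orifice geometry

We set $\ell=1$. The plane $z=0$ consists of $\Sigma$ and the diaphragm $\mathcal D$. Let $\mathbf v$ be the unit velocity, $\mu=|v_z|$, and $\langle\cdot\rangle$ the average over the Fermi sphere. The flux average is $\langle\cdot\rangle_f=\langle2\mu\,\cdot\rangle$. The linearized Boltzmann equation is [3,4]

$$\mathbf v\cdot\nabla u=\langle u\rangle-u,\tag{9}$$

with $\langle u\rangle\to\pm1$ far inside the two electrodes. The solution is odd under reflection in the plane. Thus $\phi=\mathrm{sgn}(z)\langle u\rangle$ is even in $z$, and $w=1-\phi$ vanishes at infinity. All trial functions below are even in $z$.

For $\mathbf x$ in the plane define

$$T_{\mathbf v}\phi(\mathbf x)=\int_0^\infty e^{-s}\phi(\mathbf x-s\mathbf v)\,ds .$$

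Electrons that leave the plane into $z>0$ carry $u=-T_{\mathbf v}\phi$ on $\Sigma$. On $\mathcal D$ they carry $u=pT_{\mathbf v}\phi+(1-p)\langle T_{\mathbf v}\phi\rangle_f$.

Integration of Eq. (9) along trajectories gives an equation $\phi=P\phi$. In an unbounded medium $P$ is convolution with $\kappa(r)=e^{-r}/(4\pi r^2)$. Flights that cross the plane contribute $\frac12\int\langle T_{-\mathbf v}g\,T_{\mathbf v}\phi\rangle_f\,d\mathbf x$ to the scalar product $(g,\kappa*\phi)$. Applying the boundary rules to these flights gives

$$\begin{aligned}(g,P\phi)={}&(g,\kappa*\phi)-\int_\Sigma\langle T_{-\mathbf v}g\,T_{\mathbf v}\phi\rangle_f\\&-\frac{1-p}2\int_{\mathcal D}\Big[\langle T_{-\mathbf v}g\,T_{\mathbf v}\phi\rangle_f-\langle T_{\mathbf v}g\rangle_f\langle T_{\mathbf v}\phi\rangle_f\Big].\end{aligned}$$

Since $P$ is symmetric, the equation has a variational form of the kind familiar in kinetic theory [10]. Put $T^\pm=(T_{\mathbf v}\pm T_{-\mathbf v})/2$ and

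$$W=\langle T_{\mathbf v}w\rangle_f,\qquad V_+=\langle|T^+w-W|^2\rangle_f,\qquad V_-=\langle|T^-w|^2\rangle_f .$$

Then $\phi=P\phi$ is the stationarity condition of

$$E=\int_\Sigma(1-W)^2+E_0[w]+\int_{z=0}\lambda\,(V_+-V_-).\tag{10}$$

Here $\lambda=1$ on $\Sigma$, $\lambda=(1-p)/2$ on $\mathcal D$, and

$$E_0[w]=\int\frac{d\mathbf q}{(2\pi)^3}\frac{|\hat w|^2}{D(q)},\qquad D(q)=\frac{q}{q-\arctan q}.$$

We show below that the quadratic part of $E$ lies between $\frac34E_0$ and a finite multiple of $E_0$. Hence there is a unique solution with finite $E_0$, and it minimizes $E$.

Stationarity under a rescaling of $w$ shows that the quadratic part equals $\int_\Sigma W$ at the minimum. So $\min E=\int_\Sigma\langle T_{\mathbf v}\phi\rangle_f$. This is the current through the orifice, normalized to $A$ in the Sharvin limit $\phi=1$. Therefore

$$G=\frac3{4\rho}\min_w E .\tag{11}$$

## III. Bounds on the conductance of the orifice

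### A. Reduction to one wave number

We bound $E$ from above by replacing $\lambda(V_+-V_-)$ with $V_+$, and from below by replacing it with $-V_-$. In either case only the first term of Eq. (10) still depends on the shape.

The other terms are diagonal in the in-plane wave vector $\mathbf k$. For a component $w=e^{i\mathbf k\cdot\mathbf x}g(z)$ we denote the amplitudes and quadratic forms by $W[g]$, $E_0[g]$ and $V_\pm[g]$. With $h=e^{-k|z|}$, define

$$\alpha_-(k)=\frac{k\,W[h]^2}{E_0[h]+V_+[h]},\qquad \alpha_+(k)=\sup_g\frac{k\,|W[g]|^2}{E_0[g]-V_-[g]}.$$

It follows that $\min E$ lies between the two values of

$$\min_W\Big\{\int_\Sigma(1-W)^2+\int\frac{d\mathbf k}{(2\pi)^2}\frac{k|\hat W|^2}{\alpha_\pm(k)}\Big\}.$$

Write $(1-W)^2=\max_j[2j(1-W)-j^2]$, minimize over $W$, and optimize the total current. By this quadratic duality,

$$R[\alpha_-]\le R\le R[\alpha_+],\qquad R[\alpha]=\frac{4\rho}3\min_j\Big\{\ell\int_\Sigma j^2+\int\frac{d\mathbf k}{(2\pi)^2}\frac{\alpha(k\ell)}{k}|\hat j|^2\Big\}.\tag{12}$$

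We have restored $\ell$, and $j$ is supported in $\Sigma$ with unit integral. The first term contributes $R_S+\frac43\rho\ell\int_\Sigma(j-1/A)^2$. For $\alpha=3/2$ the second contributes exactly (3).

We shall prove

$$\frac{24}{25}\le\alpha_-(k)\le\alpha_+(k)\le\frac32,\qquad \alpha_\pm(\infty)=1.\tag{13}$$

This implies Eq. (4). For the lower bound, minimize the two terms in Eq. (12) separately. For the upper bound, take $j=1/A$. As $\ell\to\infty$ the first term forces the minimizer to approach $1/A$ in $L^2(\Sigma)$. The form (3) is continuous on that space, so dominated convergence gives the limit $2/3$.

It is convenient to use the variables

$$\xi=\sqrt{1+k^2}-k\in(0,1),\qquad k=\frac{1-\xi^2}{2\xi},\qquad b=\frac{2\xi}{(1+\xi)^2},\qquad Q=3+2\xi+\xi^2 .$$

We take $\mathbf k$ along $x$ and put $\omega=kv_x$ and $q^2=k^2+q_z^2$.

### B. The part odd in the velocity

We have $1/(q^2D)=\int_0^1\nu^2d\nu/(1+\nu^2q^2)$. By the Schwarz inequality the reciprocal of this integral is concave in $q^2$. Its expansion begins $q^2D=3+9q^2/5$. Hence $D-3/q^2$ decreases from $9/5$, and

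$$D(q)\le\frac3{q^2}+\frac95,\qquad D(q)\le D(k)-\frac{3q_z^2}{k^2q^2}.\tag{14}$$

For even $g$,

$$T_{\mathbf v}g=\int\frac{dq_z}{2\pi}\,\Theta\,\hat g,\qquad \Theta=\frac{1+i\omega}{(1+i\omega)^2+\mu^2q_z^2}.$$

The kernels of $T^+$ and $T^-$ are $\mathrm{Re}\,\Theta$ and $i\,\mathrm{Im}\,\Theta$. The Schwarz inequality gives

$$V_-[g]\le\tau E_0[g],\qquad \tau=\int\frac{dq_z}{2\pi}D(q)\langle(\mathrm{Im}\,\Theta)^2\rangle_f .$$

With $Z=1+k^2\mu^2+\omega^2$, contour integration yields

$$\int\frac{dq_z}{2\pi}(\mathrm{Im}\,\Theta)^2=\frac{\omega^2}{8\mu(1+\omega^2)},\qquad \int\frac{dq_z}{2\pi}\frac{q_z^2}{q^2}(\mathrm{Im}\,\Theta)^2=\frac{\omega^2Z}{8\mu(Z+2k\mu)^2}.$$

The flux average of the first integral is $1/[4D(k)]$. The second inequality in (14) therefore gives

$$\tau\le\frac14-\frac14\Big\langle\frac{3v_x^2Z}{(Z+2k\mu)^2}\Big\rangle .$$

Now $(Z+2k\mu)^2/Z\le Z+4k\mu+4k^2\mu^2$. With the normalized weight $3v_x^2$, the means of $\mu$, $\mu^2$ and $v_x^2$ are $3/8$, $1/5$ and $3/5$. By Jensen's inequality the last average is at least $(1+3k/2+8k^2/5)^{-1}$. Moreover,

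$$\xi^2\Big(1+\frac{3k}2+\frac{8k^2}5\Big)=1-(1-\xi^2)\Big(\frac35-\frac{3\xi}4+\frac{2\xi^2}5\Big)\le1-\frac{1-\xi^2}5 .$$

Using $1/(1-x)\ge1+x$, we obtain

$$\tau\le(1-\xi^2)\Big(\frac14-\frac{\xi^2}{20}\Big)\le\min\Big(\frac14,\frac k2\Big).\tag{15}$$

We also need $V_+[g]\le CE_0[g]$, with $C$ independent of $k$. In $V_+$ one may replace $\Theta$ by $\Theta-1$ for $q<1$, and $|\Theta-1|\le q$. For $q>1$, $D$ is bounded and $\int\langle|\Theta|^2\rangle_f\,dq_z/2\pi=1/2$. The bound follows from the Schwarz inequality.

### C. The lower bound

Write the transport kernel as a superposition of Yukawa kernels, a standard device in transport theory [11]:

$$\kappa=\int_0^1\frac{e^{-r/\nu}}{4\pi\nu^2r}\,d\nu,\qquad \frac{2|z|}r\kappa=-\frac{\partial}{\partial|z|}\int_0^1\frac{e^{-r/\nu}}{2\pi r}\,d\nu .$$

The second function is the kernel of $W$. Put $\eta=(k^2+\nu^{-2})^{1/2}$, so that $\int_0^1d\nu/\eta=b$. After Fourier transformation in the plane, $W[g]=(S,g)$, with the scalar product taken over $z$, and

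$$S=\int_0^1e^{-\eta|z|}d\nu,\qquad D^{-1}h=\int_0^1\frac k\eta\,e^{-\eta|z|}d\nu .\tag{16}$$

Consequently

$$t\equiv W[h]=\frac23(\xi+b)=\frac{bQ}3,\qquad n\equiv E_0[h]=2b-t=\frac b3(1-\xi)(3+\xi).$$

Directly, $T_{\mathbf v}h=(1+k\mu+i\omega)^{-1}$. It follows that $\langle(T_{\mathbf v}h)^2\rangle_f=d(kt)/dk=2\xi-t$, and so

$$n+V_+[h]=b+J-t^2,\qquad J=\tfrac12\langle|T_{\mathbf v}h|^2\rangle_f .$$

With $y=(1+2k\mu+k^2)^{1/2}$, averaging over the azimuth gives

$$J=\int_0^1\frac{\mu}{1+k\mu}\frac{d\mu}y,\qquad \frac t2=\int_0^1\mu\frac{d\mu}y .$$

The measure $d\mu/y$ has total mass $2\xi/(1+\xi)$, and $\mu/(1+k\mu)$ is concave. Jensen's inequality gives

$$J\le\frac{2b\xi Q}{3+11\xi-\xi^2-\xi^3}.\tag{17}$$

Substituting and cancelling a factor $1-\xi$, we find $\alpha_-\ge N_1/N_2$, where

$$N_1=27+162\xi+288\xi^2+254\xi^3+126\xi^4+22\xi^5-8\xi^6-6\xi^7-\xi^8,$$

$$N_2=27+180\xi+270\xi^2+180\xi^3+23\xi^4-18\xi^5-12\xi^6-2\xi^7 .$$

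Finally,

$$\begin{aligned}25N_1-24N_2={}&27(1-5\xi)^2+45\xi^2+2030\xi^3+2598\xi^4\\&+982\xi^5+88\xi^6-102\xi^7-25\xi^8\end{aligned}$$

is positive for $0<\xi<1$. Thus $\alpha_-\ge24/25$.

### D. The upper bound

The Schwarz inequality gives $|W[g]|^2\le(S,DS)E_0[g]$. Hence

$$\alpha_+\le\frac{k(S,DS)}{1-\tau}.\tag{18}$$

Separate from $S$ the part that generates $h$, by writing $S=(t/n)D^{-1}h+\sigma$. Then $(\sigma,h)=0$ and $(S,DS)=t^2/n+(\sigma,D\sigma)$. The main term obeys

$$\frac{kt^2}n=\frac32-(1-\xi^2)\Big[\frac12-\frac{\xi^2(5+\xi)}{6(1+\xi)^2(3+\xi)}\Big]\le\frac32-(1-\xi^2)\Big(\frac12-\frac{5\xi}{72}\Big).\tag{19}$$

To bound the remainder, put $\beta=kt/n$ and $\chi=1-\beta/\eta$. The formulas for $t$ and $n$ give

$$\beta b=1-\frac{2\xi}{(1+\xi)(3+\xi)}\in\Big[\frac34,1\Big],\qquad \beta^2-k^2=\frac{3(1+\xi)^2(2+\xi)}{\xi(3+\xi)^2}\ge\frac94 .$$

By Eq. (16), for $z>0$ we have $\sigma=k\psi-\psi'$, where

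$$\psi(z)=\int_0^1\frac{\chi\,e^{-\eta z}}{\eta+k}\,d\nu,\qquad \psi(0)=\tfrac12(\sigma,h)=0 .$$

The kernel of $q^{-2}$ is $e^{-k|z-z'|}/2k$, so $(\sigma,q^{-2}\sigma)=2\int_0^\infty\psi^2dz$. The first inequality in (14) now gives

$$(\sigma,D\sigma)\le\frac{18}5\int_0^\infty\Big[\psi'^2+\Big(k^2+\frac53\Big)\psi^2\Big]dz\le\frac{18}5\int_0^\infty(\psi'+\beta\psi)^2dz .$$

Here $\psi'+\beta\psi=-\int_0^1\chi^2\,\eta e^{-\eta z}(\eta+k)^{-1}d\nu$. The squared norm of $\eta e^{-\eta z}/(\eta+k)$ on $z>0$ is at most $1/[2(\eta+k)]\le\xi/2$. By the triangle inequality,

$$k(\sigma,D\sigma)\le\frac9{10}(1-\xi^2)\Big(\int_0^1\chi^2d\nu\Big)^2 .\tag{20}$$

Favard's inequality [12] states that $\int_0^1f^2\le\frac43(\int_0^1f)^2$ for nonnegative concave $f$. It applies to $1/\eta=\nu/\sqrt{1+k^2\nu^2}$, so

$$\int_0^1\chi^2d\nu\le1-2\beta b+\frac43(\beta b)^2\le\frac13 .$$

Combining Eqs. (15), (19) and (20),

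$$\frac32(1-\tau)-k(S,DS)\ge(1-\xi^2)\Big(\frac1{40}-\frac{5\xi}{72}+\frac{3\xi^2}{40}\Big).$$

The last quadratic has no real root. By Eq. (18), $\alpha_+\le3/2$.

It remains to let $k\to\infty$. Then $kt\to1$, $kn\to1$ and $\int\chi^2d\nu\to0$. Also $V_\pm[h]\le2J=O(k^{-2})$ by Eq. (17), so $\alpha_-\to1$.

For $\alpha_+$, write $g=g_0h+g_1$ with $g_0$ a number and $(g_1,D^{-1}h)=0$. Then $W[g]=g_0t+(\sigma,g_1)$, and $V_-[g]\le4J|g_0|^2+E_0[g_1]/2$ by Eq. (15). For large $k$ this gives

$$\alpha_+\le\frac{kt^2}{n-4J}+2k(\sigma,D\sigma)\longrightarrow1 .$$

Equations (13) and (4) are proved.

## IV. The conductance near the Maxwell limit

### A. Localization at the rim

We keep $\ell=1$ and enlarge a fixed shape by a factor $L\to\infty$. Constants $C$ are independent of $L$. In the plane normal to the rim we use polar coordinates $(d,\theta)$, with $\theta=0$ on $\mathcal D$ and $\theta=\pm\pi$ on $\Sigma$.

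The standard edge expansion of the Maxwell potential is [13]

$$\phi_M=B(s)\phi_e+O\big((d/L)^{3/2}\big),\qquad \phi_e=d^{1/2}\cos\frac\theta2 .\tag{21}$$

The coefficient $B=O(L^{-1/2})$ is smooth, and the expansion may be differentiated. Interior estimates for harmonic functions give $|\nabla^m\phi_M|\le CL^{-1/2}d^{1/2-m}$. For $d>L$ and $m\ge1$ they give $|\nabla^m\phi_M|\le CLd^{-1-m}$.

First take $p=1$. Let $\epsilon(\mathbf x,\mathbf y)=-1$ if the segment from $\mathbf x$ to $\mathbf y$ crosses $\Sigma$, and $\epsilon=1$ otherwise. The kernel of $P$ is $\epsilon\kappa$, and Eq. (10) becomes $E=\mathcal Q[\phi]$ with

$$\mathcal Q[\phi]=\frac12\iint\kappa(|\mathbf x-\mathbf y|)\,[\phi(\mathbf x)-\epsilon\,\phi(\mathbf y)]^2d\mathbf x\,d\mathbf y .$$

The function $\mathbf y\mapsto\epsilon(\mathbf x,\mathbf y)\phi_M(\mathbf y)$ is harmonic in the ball of radius $d(\mathbf x)$ about $\mathbf x$. By the mean value property, only flights longer than $d$ contribute to the residual $r=P\phi_M-\phi_M$. Hence

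$$|r|\le CL^{-1/2}e^{-d/2}.\tag{22}$$

To evaluate $\mathcal Q[\phi_M]$, take a smooth cutoff $\zeta$ equal to $1$ on a large ball, and let the radius tend to infinity. In the associated bilinear form, $\mathcal Q(\phi_M,\zeta\phi_M)\to-(r,\phi_M)$. Taylor expansion and Green's formula give

$$\mathcal Q(\phi_M,(1-\zeta)\phi_M)\to\frac13\int|\nabla\phi_M|^2=\frac{4\rho}3G_M .$$

Setting $\phi=\phi_M+f$ in Eq. (11), we obtain the exact identity

$$\frac{4\rho}3(G_M-G)=(r,\phi_M)+\sup_f\big\{2(r,f)-\mathcal Q[f]\big\}.\tag{23}$$

We control the supremum by the Hardy inequality

$$\int\frac{f^2}{(1+d)^2}\le C\,\mathcal Q[f].\tag{24}$$

To prove it, consider a point with $d<d_0L$, where $d_0$ is small and fixed. Make it a vertex $\mathbf x_0$ of a closed polygon that circles the rim once at a distance of order $1+d$. Use $N\le C(1+d)$ sides of bounded length. The product of the signs $\epsilon$ around the polygon is $-1$, so

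$$4f(\mathbf x_0)^2\le N\sum_i[f(\mathbf x_i)-\epsilon f(\mathbf x_{i+1})]^2 .$$

Average the other vertices over balls of a fixed small radius, divide by $(1+d)^2$, and integrate over $\mathbf x_0$. A given side is used by starting points that fill a volume $O(1+d)$, and $\kappa$ is bounded below on such sides. This proves the estimate for $d<d_0L$. In the remaining region it follows from the ordinary Hardy inequality $\int f^2/(1+|\mathbf x|)^2\le CE_0[f]$ and from $\mathcal Q\ge\frac34E_0$.

Define $\|g\|_*^2=\int(1+d)^2g^2$. By Eq. (24), the supremum in Eq. (23) exceeds the value at any trial function $f$ by at most $C\|r-(1-P)f\|_*^2$.

Now consider a straight rim, and functions that are constant along it. Let $P_e$, $\mathcal Q_e$ and $r_e=P_e\phi_e-\phi_e$ be the corresponding objects, with integrals taken per unit length. We define $\delta$ by

$$\frac\pi6\delta=(r_e,\phi_e)+\sup_f\big\{2(r_e,f)-\mathcal Q_e[f]\big\},\tag{25}$$

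where $f$ has compact support in $d$. The polygon argument gives Eq. (24) here also. So a maximizer $f_*$ exists in the completion under $\mathcal Q_e$, with $f_*/(1+d)\in L^2$ and $(1-P_e)f_*=r_e$.

Let $\zeta$ be a smooth cutoff that falls from $1$ to $0$ on $M<d<2M$. The residual of $\zeta f_*$ is

$$(1-\zeta)r_e+\int\kappa\,[\zeta(\mathbf y)-\zeta(\mathbf x)]\,[\epsilon f_*(\mathbf y)-f_*(\mathbf x)]\,d\mathbf y+f_*\,(\kappa*\zeta-\zeta).$$

We have $\nabla\zeta=O(M^{-1})$ and $\kappa*\zeta-\zeta=O(M^{-2})$. Up to exponentially small terms, the squared $*$-norm of the residual is therefore bounded by $C$ times the parts of $\mathcal Q_e[f_*]$ and $\int f_*^2/(1+d)^2$ with $d>M/2$. These tend to zero. After smoothing, we obtain a continuous $f_0$ of compact support whose residual is as small as we wish.

Use $f=B(s)f_0(d,\theta)$ as a trial function for the actual orifice. As $L\to\infty$, the geometry near each rim point converges to the straight one. At almost every fixed $(d,\theta)$, Eq. (21) gives

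$$r=Br_e+o(L^{-1/2}),\qquad (1-P)f=B(1-P_e)f_0+o(L^{-1/2}).$$

Both quantities obey bounds of the form (22), and the rim has length $O(L)$. By dominated convergence, $(r,\phi_M)$, $(r,f)$, $\mathcal Q[f]$ and $\|r-(1-P)f\|_*^2$ tend to $\mathcal B$ times their straight counterparts. The last limit can be made arbitrarily small. The right side of Eq. (23) thus tends to $\pi\delta\mathcal B/6$, which proves Eq. (5).

### B. The straight rim

Project each flight on the plane normal to the rim. If the projected velocity has magnitude $c$, the kernel at projected distance $\varrho$ is $e^{-\varrho/c}/(2\pi c\varrho)$. Thus $P_e=\langle P_c\rangle$ is an average of two-dimensional transport operators. We shall need

$$\langle c\rangle=\frac\pi4,\qquad\langle c^2\rangle=\frac23,\qquad\langle c^3\rangle=\frac{3\pi}{16}.$$

The sign $\epsilon$ is negative exactly when $|\theta-\theta'|>\pi$. It is removed by continuing $f$ antiperiodically in $\theta$, as in Sommerfeld's treatment of diffraction by a half-plane. Then $P_c$ commutes with rotations, and only the harmonic

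$$f=F(d)\,d^{-1/2}\cos\frac\theta2$$

couples to $r_e$. The squared norm of $f$ is $\pi\int_0^\infty F^2$, and $\phi_e$ corresponds to $F=d$.

Let $\vartheta\in(-\pi,\pi)$ be the angle between the ends of a flight, and put $y=2\sqrt{dd'}\sin(\vartheta/2)$. The action of $P_c$ on $F$ becomes

$$P_cF(d)=\iint_{\varrho<d+d'}\frac{e^{-\varrho/c}}{2\pi c\varrho}F(d')\,\mathrm dd'\,\mathrm dy,\qquad\varrho^2=(d'-d)^2+y^2 .$$

This kernel factorizes in the variables $X=(\varrho+d-d')/2$ and $Y=(\varrho-d+d')/2$:

$$P_cF(d)=\mathbb E\big[F(d-X+Y);\,X<d\big].\tag{26}$$

Here $X$ and $Y$ are independent, each with density $e^{-x/c}/\sqrt{\pi cx}$ on $x>0$. The semicolon restricts the expectation to the stated event.

The residual of $F=d$ is $r_c(d)=\mathbb E[X-Y-d;\,X>d]$. The first three moments of $X$ are $c/2$, $3c^2/4$ and $15c^3/8$. With scalar products on the half-line,

$$(r_c,1)=\mathbb E\Big[\frac{X^2}2-XY\Big]=\frac{c^2}8,\qquad (r_c,d)=\mathbb E\Big[\frac{X^3}6-\frac{X^2Y}2\Big]=\frac{c^3}8 .$$

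Equation (25) now reads

$$\frac\delta6=\sup_F\langle\Phi_c[F]\rangle,\qquad\Phi_c[F]=\frac{c^3}8+2(r_c,F)-(F,(1-P_c)F).\tag{27}$$

For a lower bound take $F$ equal to a constant $F_0$, cut off slowly at large $d$. The quadratic term tends to $F_0^2\,\mathbb EX=cF_0^2/2$. Therefore

$$\frac\delta6\ge\frac{3\pi}{128}+\frac{F_0}6-\frac{\pi F_0^2}8 .$$

The choice $F_0=2/(3\pi)$ gives the lower bound in Eq. (7).

For an upper bound we maximize separately for each $c$, which can be done exactly. By scaling, $\sup\Phi_c=c^3\sup\Phi_1$. For $c=1$ the step $Y-X$ has characteristic function $(1+q^2)^{-1/2}$. The equation

$$\Psi(x)=\mathbb E\big[\Psi(x+Y-X);\,x+Y-X>0\big],\qquad x>0,$$

is thus the Milne problem for isotropic scattering in two dimensions. Its solution is known [14] to approach $x+\frac12+\frac1\pi$, with an exponentially small remainder.

Equation (26) contains the same two steps in the opposite order. Define

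$$F_1(d)=\mathbb E[\Psi(d-X);\,X<d].$$

Then $\mathbb EF_1(x+Y)=\Psi(x)$, and hence $P_1F_1=F_1$. The function $F=F_1-d$ is bounded, tends exponentially to $1/\pi$, and solves $(1-P_1)F=r_1$. Cutting it off on a scale $M$ changes the quadratic form by $O(1/M)$. So it attains the supremum, and $\sup\Phi_1=(r_1,F_1)$.

We have $r_1F_1=F_1\,P_1d-d\,P_1F_1$. By the symmetry of the kernel $P_1(d,d')$,

$$\begin{aligned}(r_1,F_1)&=\lim_{M\to\infty}\iint_{d<M<d'}P_1(d,d')\,[d'F(d)-dF(d')]\,\mathrm dd\,\mathrm dd'\\&=\frac1\pi\,\mathbb E[(Y-X)^2;\,Y>X]=\frac1{2\pi}.\end{aligned}$$

Equation (27) gives $\delta\le6\langle c^3\rangle/(2\pi)=9/16$. This completes the proof of Eq. (7).

### C. Diffuse reflection

For $p<1$, Eq. (10) has the additional term $\frac{1-p}2\int_{\mathcal D}(V_+-V_-)$. On $\mathcal D$ put

$$a_+=T^+\phi_M-\langle T_{\mathbf v}\phi_M\rangle_f,\qquad a_-=T^-\phi_M .$$

Let $a_0$ be $-\mathbf v\cdot\nabla\phi_M$, smoothly cut off for $d<1$. By Taylor expansion, $a_+$ and $a_--a_0$ are $O(L^{-1/2}(1+d)^{-3/2})$. Their square integrals over $\mathcal D$ are bounded uniformly in $L$.

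The gradient of $\phi_M$ on $\mathcal D$ lies in the plane, and $\langle v_x^2\rangle_f=1/4$. By Eq. (21), $|\nabla\phi_M|^2=B^2/(4d)+O(L^{-2})$ for $d<d_0L$. The region $d>d_0L$ contributes $O(1)$ to $\int_{\mathcal D}|\nabla\phi_M|^2$. Hence

$$E\big|_{\phi=\phi_M}=\frac{4\rho}3G_M-\frac{1-p}{32}\,\mathcal B\ln L+O(1).\tag{28}$$

It remains to show that minimization lowers this value only by $O(1)$. For $\phi=\phi_M+f$, the part of $E$ quadratic in $f$ is at least $\mathcal Q[f]-E_0[f]/8\ge\frac56\mathcal Q[f]$. The linear part is

$$-2(r,f)+(1-p)\int_{\mathcal D}\langle a_+T^+f-a_-T^-f\rangle_f .$$

We need to bound it by $C\mathcal Q[f]^{1/2}$. For $(r,f)$ this follows from Eqs. (22) and (24). For the terms with $a_+$ and $a_--a_0$ it follows from $\langle a_+\rangle_f=0$ and $V_\pm\le CE_0$.

Split $a_0$ smoothly into pieces $a^{(m)}$ supported where $d\sim2^m$. Each piece has $L^2$ norm $O(1)$, and its gradient has $L^2$ norm $O(2^{-m})$. Therefore $\int k\langle|\hat a^{(m)}|^2\rangle_f\,d\mathbf k\le C2^{-m}$. Since $\tau\le k/2$ by Eq. (15), the piece contributes at most $C2^{-m/2}E_0[f]^{1/2}$. The sum over $m$ converges. Equations (11) and (28) now give Eq. (6).

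These limits also show how sharp the coefficients in Eq. (4) are. For an annulus of fixed radius and vanishing width, $R_U$ and $R_M$ have the same leading logarithmic divergence, so $R_U/R_M\to1$. Since $R\to R_M$ as $\ell\to0$, the coefficient of $R_U$ in the upper bound cannot be reduced. The limit $\ell\to\infty$ shows that $16/25$ cannot be replaced by any number above $2/3$.

In conclusion, the excess of the orifice resistance over the Sharvin value lies between two Ohmic resistances, for every shape and mean free path. The approach to the Maxwell limit depends on the surface. For a specular diaphragm it is a displacement of the rim by about $0.55\,\ell$. For a circle with any diffuse reflection, Eq. (6) gives

$$\gamma=1+\frac{3(1-p)}{16\pi}K\ln\frac1K+O(K),$$

so the resistance exceeds $R_S+R_M$ at small $K$. We have not determined $\gamma$ to $1\%$ near $K=1$. Any such calculation must respect Eq. (12) and, for $p=1$, join the limits (8).
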